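\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\dem}{d_{\mathrm{EM}}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Lib}{Lib}
\DeclareMathOperator{\Pop}{Pop}

\title{Optimal Bounds for Testing vs Estimation\\ of Index-Invariant Properties in the Huge Object Model}
\author{Claude}
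\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Huge Object model an algorithm draws long strings from an unknown distribution, and pays for each bit that it reads from them. Chakraborty, Fischer, Ghosh, Levi, Mishra and Sen proved that a tester for an index-invariant property, using $s$ samples and $q$ queries, can be turned into a distance estimator. Their bound is triple-exponential in $q$.

We determine the cost of this conversion up to logarithmic factors. For any fixed accuracy and every string length, $\tO(s^3q^3)$ samples and $\tO(s^4q^5)$ queries suffice, and there are properties that require both. When the tester is non-adaptive, the optimal bounds are $\widetilde\Theta(sq^3)$ samples and $\widetilde\Theta(sq^5)$ queries.
\end{abstract}

\tableofcontents

\section{Introduction}

A distribution tester usually sees each of its samples in full. Goldreich and Ron~\cite{GR} introduced the \emph{Huge Object model} for samples that are too long for this. The input is a distribution $\mu$ over $\zo^n$, and the algorithm draws independent samples and queries individual bits in them. Proximity is measured by the Earth Mover distance $\dem$ with respect to the normalized Hamming distance $d_H$. There are thus two resources, samples and queries.

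A property $\calP$ is \emph{index-invariant}~\cite{CFGMS} if it is preserved when one permutation of $[n]$ is applied to all strings. Chakraborty et al.~\cite{CFGLMS} showed that for these properties testing implies distance estimation. From a tester with $s$ samples and $q$ queries they obtain an estimator with error $\eps$ that makes $\exp(\exp(2^q\poly(s,q,1/\eps)))$ queries, provided that $n\ge 2^{\poly(2^q,s,1/\eps)}$.

Here we find the correct dependence on $s$ and $q$, for both resources. The notations $\tO$ and $\tOm$ hide powers of $\log q$, and we assume $s\le q$.

\begin{theorem}[Upper bound, see Theorem~\ref{thm:upper}]\label{thm:upper-intro}
Let $\calP$ be index-invariant, with an $\eps_0$-tester that uses $s$ samples and $q$ queries. For every $n$ and $\eps>0$ there is a non-adaptive algorithm that, given $\mu$ at distance $d$ from $\calP$, outputs with probability $2/3$ a number in $[d-\eps_0-\eps,\,d+\eps]$. Up to a factor of $\poly(\log q,1/\eps)$, its cost is at most the following.
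\begin{center}
\begin{tabular}{l|cc}
 & samples & queries\\ \hline
adaptive tester & $s^3q^3$ & $s^4q^5$\\
non-adaptive tester & $sq^3$ & $sq^5$
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}[Lower bound, see Theorem~\ref{thm:lower}]\label{thm:lower-intro}
There is a constant $\eps^*>0$ such that for all large $q$, all $s\le q$ and either line of the table, some index-invariant property satisfies the following. For every $\eps$ it has an $\eps$-tester of that kind with $\tO(s)\poly(1/\eps)$ samples and $\tO(q)\poly(1/\eps)$ queries. For infinitely many $n$, every estimator with error $\eps^*$, even an adaptive one, needs both the listed number of samples and the listed number of queries, up to powers of $\log q$.
\end{theorem}

In terms of queries alone, the optimal exponent is therefore $9$ in general and $6$ for non-adaptive testers. We do not optimize the powers of $1/\eps$ and $\log q$, and we do not bound the running time.

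\subsection{Technical overview}

\subsubsection{The gradient}
The distance from $\calP$ is close to $\min_\nu\,(\dem(\mu,\nu)+\rej(\nu))$, where $\rej$ is the rejection probability of the tester. We show that this minimum hardly changes when $\mu$ is gradually replaced by an empirical distribution. Its derivative is governed by a function $\psi_\nu(x)$, the cost of adding to $\nu$ a little mass near the string $x$. The number of samples that we need is essentially the entropy of a sketch of $\nu$ that approximately determines $\psi_\nu$.

\subsubsection{Sketching}
Suppose that $\nu$ and $\nu'$ have the same sketch, and that $h$ is a string that fits $\nu$. We must produce a string that fits $\nu'$ equally well. The sketch contains a library of short pieces of columns. We replace the bits of $h$ on the library, a little at a time, by the predictions of an online learner that runs on the columns of $\nu'$. A regret bound reduces the entire process to comparing the mean of one function over the columns of $\nu$ and over those of $\nu'$.

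That function has a large range, so a direct comparison would lose a polynomial factor. However, its coarse approximations depend on proportionally fewer bits. An entropy argument lets us pay for each scale separately.

\subsubsection{The lower bound}
Every sample hides one bit by secret sharing, and these bits are linear functions of a large low-degree polynomial. A small part of each sample is reserved for a proof, with which a tester can verify the structure through birthday collisions. The estimator gets the input with the proofs erased. It then has to uncover about as many hidden bits as the polynomial has coefficients.

\subsection{Relation to prior works}

Tolerant testing and distance estimation were introduced in~\cite{PRR}. For dense graphs, Fischer and Newman~\cite{FN} proved that testing implies estimation, and Gishboliner, Kushnir and Shapira~\cite{GKS} reduced the loss to a double exponential. Carenini and Seth~\cite{CS} recently made the loss polynomial, without determining the exponent. Apart from~\cite{CFGLMS}, theirs is the closest work to this one. We start from the same penalized objective. Their proof continues with short vertex labels and a subsampling theorem for constraint satisfaction, neither of which is used here.

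Our upper bound draws on several known ideas. Conditioning in order to remove correlations appears in~\cite{RT}, and Blanc and Valiant~\cite{BV} use it to compare corruptions of a sample with corruptions of a distribution. Gradients of low complexity are central to~\cite{CD}. Our replacement process is related to the greedy method of~\cite{MS} and to the boosting argument of~\cite{TTV}, and its learner is that of~\cite{CMS}. The potential function in Section~\ref{sec:transfer} is an entropy version of the robustness method of~\cite{FN,CFGLMS}, combined with chaining.

Erasing a proof of proximity in order to obstruct tolerant testing is due to Fischer and Fortnow~\cite{FF}, and its combination with secret sharing is due to~\cite{BFLR}. Writing addresses into an unordered object is also a known device, see~\cite{CFGMS,GW}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the objective and collects probabilistic tools. Section~\ref{sec:transfer} proves the multi-scale comparison, and Section~\ref{sec:sketch} uses it to sketch the gradient. The estimator is given in Section~\ref{sec:estimation}. Section~\ref{sec:lower}, which can be read independently, contains the lower bound.

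\section{Preliminaries}\label{sec:prelim}

We write $H$ and $I$ for entropy and mutual information, in natural units, and apply them only to variables with finitely many values. Pinsker's inequality states that $d_{\mathrm{TV}}\le\sqrt{\mathrm{KL}/2}$. For $p\in[0,1]^n$ we put $d_H(x,p)=\frac1n\sum_j|x_j-p_j|$. In the upper bound we assume that $\eps$ is below a small absolute constant, and prove error bounds of $O(\eps)$.

\subsection{Tests and their value}

For each $n$, a property is a non-empty compact set of distributions over $\zo^n$. An $\eps_0$-tester accepts its members, and rejects distributions at distance more than $\eps_0$, with probability $2/3$.

A tester for an index-invariant property remains correct when its input is randomly permuted. The distinct coordinates that it touches then form a uniformly random injective sequence, which may be drawn in advance. Hence, as observed in~\cite{CFGMS}, an adaptive tester with $s$ samples and $q$ queries yields a non-adaptive one with $s$ samples, $q$ coordinates and $sq$ queries. From now on we consider non-adaptive testers, and keep track of all three parameters.

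\begin{definition}[Test]
Let $s,t\le q$. An \emph{$(s,t,q)$-test} consists of a random bipartite graph $\calG\subseteq[s]\times[t]$ with at most $q$ edges, and functions $f_\calG:\zo^{s\times t}\to[0,1]$ that depend only on the entries in $\calG$. We define
\[
\rej(\nu)=\E f_\calG\big((h^i_{T_j})_{i,j}\big),\qquad \val(\mu)=\min_\nu\big(\dem(\mu,\nu)+\rej(\nu)\big),
\]
where $h^1,\dots,h^s\sim\nu$ and $T\in[n]^t$ is uniform, all independent. If $n\le t^2/\eps$, we also allow $T$ to be uniform over the injective tuples.
\end{definition}

\begin{observation}\label{obs:val}
Suppose that an index-invariant $\calP$ has a non-adaptive $\eps_0$-tester with error probability $\eps$, using $s$ samples, $t\le n$ coordinates and $q$ queries. Then some $(s,t,q)$-test satisfies, for every $\mu$,
\[\dem(\mu,\calP)-\eps_0-2\eps\le\val(\mu)\le\dem(\mu,\calP)+2\eps.\]
\end{observation}
\begin{proof}
Permute the input randomly. If $n>t^2/\eps$, draw the coordinates with repetitions, which changes probabilities by at most $\eps$. Now $\rej\le2\eps$ on $\calP$, giving the upper bound. Every $\nu$ is either $\eps_0$-close to $\calP$ or has $\rej(\nu)\ge1-2\eps$, giving the lower bound.
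\end{proof}

\subsection{Some probabilistic inequalities}

\begin{definition}[Pooled derivative]
Let $g:\Omega^d\to\mathbb R$, let $a\in[d]$, and let $P$ be a list of $2d-1$ elements of $\Omega$, called a \emph{pool}. Average $g$ over the tuples that have $w$ in place $a$ and distinct members of the list elsewhere. Subtract its average over all $d$-tuples of distinct members of the list. The result is denoted by $\partial_ag(w;P)$.
\end{definition}

If the pool is drawn independently from $\gamma$, then $\E\,\partial_ag(w;P)$ is the change in $\E_{\gamma^d}\,g$ that is caused by fixing argument $a$ to be $w$.

\begin{lemma}\label{lem:pool}
If $w$ and the members of $P$ are independent draws from $\gamma$, then $\sum_a\E(\partial_ag(w;P))^2\le4\,\E_{\gamma^d}\,g^2$.
\end{lemma}
\begin{proof}
Fix $w_1,\dots,w_{2d}$. For a uniform permutation $\pi$ of $[2d]$ let $G=g(w_{\pi(1)},\dots,w_{\pi(d)})$ and $c_{ia}=\E[G\mid\pi(a)=i]-\E G$. The $2d\times2d$ matrix $c$ has zero row and column sums. So $S=\sum_ac_{\pi(a),a}$ satisfies $\E S^2=\frac1{2d-1}\sum c_{ia}^2$ and $\E[GS]=\frac1{2d}\sum c_{ia}^2$. By Cauchy--Schwarz, $\frac1{2d}\sum c_{ia}^2\le2\E G^2$.

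The derivative $\partial_ag$ at $w_i$, with the other elements as the pool, equals $c_{ia}-c_{i,a+d}$. The sum of its squares over $a\le d$ is thus at most $2\sum_{a\le2d}c_{ia}^2$. Average over $i$ and over $w_1,\dots,w_{2d}$.
\end{proof}

For $|y|\le1/2$ we have $e^{y-y^2}\le1+y\le e^y\le1+y+y^2$. Hence, for independent $Y_1,\dots,Y_N\in[-1,1]$ and $0<\eta\le1/2$, both
\[
X=\tfrac1N\textstyle\sum_r(Y_r-\E Y_r-\eta\E Y_r^2)\qquad\text{and}\qquad X=\tfrac1N\sum_r(\E Y_r-Y_r-\eta Y_r^2)
\]
satisfy $\E e^{\eta NX}\le1$. By convexity, so does any average of such variables. For a finite family $(X_c)_{c\in\calC}$ of such averages, Jensen's inequality gives
\begin{equation}\label{eq:max}
\E\max_cX_c\le\frac{\ln|\calC|}{\eta N}.
\end{equation}
We also need a sample compression version.

\begin{lemma}\label{lem:select}
Let $b_{r,u}$, for $r\in[N]$ and $u\in[M]$, be independent draws from $\beta$. Let $d\le M$ and $\ln|\calC|\le K$. Suppose that every $c\in\calC$ specifies at most $K$ positions $(r,u)$, and that $c$ and the draws at these positions determine $d$-ary functions $F=(F_r)_{r\in[N]}$ with values in $[-1,1]$. Write
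\[
\beta[F]=\E_r\E_{\beta^d}F_r,\qquad\hat\beta[F]=\E_{r,u_1,\dots,u_d}F_r(b_{r,u_1},\dots,b_{r,u_d}),
\]
where the indices are uniform and independent. Then both $\E\max_c(\hat\beta[F]-\beta[F+\eta F^2])$ and $\E\max_c(\beta[F]-\hat\beta[F+\eta F^2])$ are at most $O\big(\frac{dK}{\eta NM}+\frac{d^2}M\big)$.
\end{lemma}
\begin{proof}
Fix $c$. In $\hat\beta$, keep only injective tuples, and replace the draws at the specified positions by fresh ones, leaving $F$ as it is. This changes the expressions by $O(d^2/M+dK/(NM))$. Condition on the draws that determine $F$. Each expression is now an average, over the ways of choosing $\lfloor M/d\rfloor$ disjoint $d$-tuples in $[M]$, of variables $X$ as above with $N\lfloor M/d\rfloor$ independent terms. Apply~\eqref{eq:max}.
\end{proof}

\section{Comparing means at many scales}\label{sec:transfer}

Let $\calC$ and $\mathcal B$ be finite sets, let $R\ge4$ be a power of two, and let $A\le B$ be two functions from $\calC\times\mathcal B$ to $[-R,R]$.

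\begin{definition}[Layered pair]
A \emph{$\rho$-protocol} consists of public coins $\omega$, two messages $u_\omega(c)$ and $v_\omega(b)$, and an output that is a function of $(\omega,u,v)$. For every $(c,b)$, the output must lie in $[A(c,b)-\rho,B(c,b)+\rho]$ with probability at least $0.9$. The pair $(A,B)$ is \emph{$(K_1,K_2)$-layered} if $\ln|\calC|\le K_1$, and for every $2\le\rho\le R$ it has a $\rho$-protocol whose messages range over sets of sizes at most $e^{K_1/\rho}$ and $e^{K_2/\rho}$, respectively.
\end{definition}

\begin{lemma}[Transfer lemma]\label{lem:transfer}
Let $(A,B)$ be $(K_1,K_2)$-layered. Let $\beta$ be a random distribution over $\mathcal B$, with finitely many possible values, such that $I(b;\beta)\le K_2$ for $b\sim\beta$. There is a randomized function $Z$ of $\beta$ with $H(Z)\le K_1K_2\poly(\ln R,1/\eps)$ and the following feature. If $(\beta,\beta',Z,c)$ are jointly distributed in any way in which both $(\beta,Z)$ and $(\beta',Z)$ have this law, then fresh draws $b\sim\beta$ and $b'\sim\beta'$ satisfy
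\[\E A(c,b')\le\E B(c,b)+O(\eps).\]
\end{lemma}

\begin{proof}
Write $R=2^{J+1}$ and $\rho_j=R2^{-j}$. Set $\alpha=\eps^2/\ln^4(R/\eps)$ and $\gamma=1/(25\ln(eR/\alpha))$. For $j\in[J]$, let $\omega_j$ and $v_j$ be the coins and the message of $b$ in the $\rho_j$-protocol.

\paragraph{Choosing $Z$.}
A \emph{state} consists of a randomized function $Z$ of $\beta$, and \emph{types} $W_1,\dots,W_J$. These are functions of $(Z,b)$, each determining the previous ones. The potential of a state is
\[
\Phi=\frac{\alpha}{K_1}H(Z)+I(b;\beta\mid Z)+\sum_{j=1}^J\rho_j\Big(\gamma H(W_j\mid Z)+H(v_j\mid\omega_j,W_j,Z)\Big).
\]
The constant state has $\Phi\le(J+1)K_2$. Fix a state that satisfies this bound and is within $\alpha/R$ of the infimum of $\Phi$. Then $H(Z)\le(J+1)K_1K_2/\alpha$, as required.

Now let $c$ be coupled with $(\beta,Z)$ arbitrarily. Appending a function $U$ of $c$ to $Z$ gives another state, and so
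\begin{equation}\label{eq:robust}
I(U;b\mid Z)+\gamma\sum_j\rho_jI(U;W_j\mid Z)\le\frac{\alpha H(U)}{K_1}+\frac\alpha R.
\end{equation}

\paragraph{The types predict the protocols.}
Given $(Z,c,W_j)$, a \emph{simulated run} executes the $\rho_j$-protocol on $c$ and a fresh draw from the law of $b$ given $(Z,W_j)$. Let $\theta_j^-$ be the least number such that the simulated output is at most $\theta^-_j$ with probability at least $0.4$. Define $\theta_j^+$ symmetrically from above. Let $E$ be the event $\theta_j^-<A(c,b)-\rho_j$, and let $p=\Pr[E]$.

Append $c$ to $Z$, and append $1_E$ to $W_j,\dots,W_J$. The entropy of $1_E$ is at most $p\ln(e/p)\le p\ln(eR/\alpha)+\alpha/R$, and $\sum_{i\ge j}\rho_i\le2\rho_j$. So the terms $H(Z)$ and $H(W_i\mid Z)$ raise $\Phi$ by at most $2\alpha+0.08\rho_jp$, and no other term grows. On $E$, a run on the true $b$ outputs at most $\theta_j^-$ with probability at most $0.1$, against $0.4$ for a simulated run. By Pinsker's inequality,
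\[I(\omega_j,v_j\,;\,c,1_E\mid W_j,Z)\ge2(0.3)^2p,\]
and this is the drop in $H(v_j\mid\omega_j,W_j,Z)$. Near-minimality gives $0.18\rho_jp\le3\alpha+0.08\rho_jp$, that is, $p\le30\alpha/\rho_j$. The same bound holds for the event $\theta_j^+>B(c,b)+\rho_j$.

\paragraph{A chain of approximations.}
Let $y_j$ be the median of $r=O(\ln(R/\alpha))$ simulated runs, so that $y_j\in[\theta^-_j,\theta^+_j]$ except with probability $\alpha/R$. Then $y_j$ lies in $D_j=[A(c,b)-\rho_j,B(c,b)+\rho_j]$ except with probability $31\alpha/\rho_j$.

Put $\bar y_0=0\in D_0$. Obtain $\bar y_j$ by moving $\bar y_{j-1}$ towards $y_j$, stopping at $y_j$ or after distance $\rho_j$. Obtain the final value $\bar y=\bar y(Z,c,b)$ by moving $\bar y_J$ towards $A(c,b)$ in the same way, by at most $\rho_J=2$. If $y_j\in D_j$, then $\mathrm{dist}(\bar y_j,D_j)\le\mathrm{dist}(\bar y_{j-1},D_{j-1})$. Otherwise this distance grows by at most $2\rho_j$. Therefore
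\begin{equation}\label{eq:sandwich}
\E\,\mathrm{dist}\big(\bar y,[A(c,b),B(c,b)]\big)=O(J\alpha).
\end{equation}

\paragraph{Decoupling.}
Draw $b^*$ from the law of $b$ given $Z$, independently of $c$. Fix the public coins of all simulated runs, and let $U_j$ list the messages of $c$ at levels $1,\dots,j$. Then $H(U_j)\le2rK_1/\rho_j$, so~\eqref{eq:robust} gives $I(U_j;W_j\mid Z)\le3r\alpha/(\gamma\rho_j^2)$.

The increment $\bar y_j-\bar y_{j-1}$ is a randomized function of $(Z,U_j,W_j)$ of absolute value at most $\rho_j$. By Pinsker's inequality, replacing $b$ with $b^*$ changes its mean by $O(\sqrt{r\alpha/\gamma})$. For the last increment we use $I(c;b\mid Z)\le2\alpha$. In total,
\[|\E\bar y(Z,c,b)-\E\bar y(Z,c,b^*)|=O\big(J\sqrt{r\alpha/\gamma}\big)=O(\eps).\]
This bound and~\eqref{eq:sandwich} also hold for $b'$, with the same $b^*$. Together they prove the lemma.
\end{proof}

\section{Sketching the gradient}\label{sec:sketch}

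Fix an $(s,t,q)$-test. After sorting the rows of $\calG$ by degree and adding edges, row $i$ always has degree exactly $d_i=\min\{t,\lceil q/i\rceil\}$. At the price of a logarithmic factor, we thus assume in this section that the degrees $d_i\le t$ are fixed and that $q=\sum_id_i$.

Let $\phi_\nu(h)$ be the sum, over $i\in[s]$, of the change in $\rej(\nu)$ that is caused by fixing sample $i$ to be $h$. This is the gradient of the polynomial $\rej$ on the simplex of distributions. Put
\[\psi_\nu(x)=\min_{h\in\zo^n}\big(d_H(x,h)+\phi_\nu(h)\big).\]
This section is devoted to the following lemma.

\begin{lemma}[Sketching lemma]\label{lem:sketch}
Let $(\nu,x,h)$ be random, where $\nu$ has finitely many possible values and $x$ lies in a fixed set of at most $2m$ strings. Suppose that given $\nu$, the law of $h$ is pointwise at most $\nu/\eps$. There is a variable $Z$, generated from $\nu$ and independent coins, such that $H(Z)\le q^2st\poly(\ln(mq),1/\eps)$ and
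\[\E\psi_{\nu'}(x)\le\E[d_H(x,h)+\phi_\nu(h)]+O(\eps),\]
where $\nu'$ is a fresh draw from the law of $\nu$ given $Z$.
\end{lemma}

For a large constant $C$, we use the parameters
\[\Lambda=\lceil C\ln(mq/\eps)\rceil,\qquad\eta=\eps^2/\Lambda,\qquad N=\lceil q/\eta^2\rceil,\qquad M=\Lambda^2tN.\]
The variable $Z$ will be built from auxiliary random objects. When we draw $\nu'$, we draw with it copies of all these objects from their joint law given $Z$, and mark them by primes.

\subsection{Windows}

Draw $N$ independent \emph{windows}. Window $r$ consists of $2s-1$ samples from $\nu$, a copy $\calG_r$ of $\calG$, and a copy $T^r$ of $T$. Let $i\in[s]$, and let $S$ be distributed as the first $d_i$ entries of $T$. Place $S$ at the neighbors of $i$ in $\calG_r$. Fill the other $t-d_i$ places with the first entries of $T^r$, skipping members of $S$ in the injective case. The resulting tuple is distributed as $T$.

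Let $P$ be the pool of the strings of the window, restricted to this tuple. Viewing $f_{\calG_r}$ as a function of $s$ rows, define for $z\in\zo^{d_i}$
\[\zeta_{r,i}(S,z)=\partial_if_{\calG_r}(z;P)\in[-1,1],\]
where $z$ stands for any row with these values at the neighbors of $i$. For $p\in[0,1]^n$ let
\[\Psi_\lambda(p)=\frac1N\sum_{r,i}\E_{S,z}\big[(\zeta_{r,i}+\lambda\zeta_{r,i}^2)(S,z)\big],\qquad z_a\sim\Ber(p_{S_a})\text{ independently}.\]
For a fixed string $h$, the mean of $\Psi_0(h)$ over the windows is $\phi_\nu(h)$. So Lemma~\ref{lem:pool} and the assumption on $h$ give, for $\lambda\ge0$,
\begin{equation}\label{eq:start}
\E\Psi_\lambda(h)\le\E\phi_\nu(h)+4\lambda/\eps.
\end{equation}
Next apply~\eqref{eq:max}, for each fixed $i$ and $S$, to the $2^{d_i}$ values of $z$. Averaging over $S$ and summing over $i$,
\begin{equation}\label{eq:end}
\E\max_{h'\in\zo^n}\big(\phi_{\nu'}(h')-\Psi'_\eta(h')\big)\le\frac q{\eta N}\le\eps.
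\end{equation}

If $n\le qt/\eps$, let $Z$ consist of all the windows. Its entropy is $O(N(sn+st+t\ln n))$, which is within our bound. We have $\Psi'=\Psi$, so the lemma follows from~\eqref{eq:start} and from~\eqref{eq:end} with $h'=h$. From now on $n>qt/\eps$, and in particular $T$ is uniform over $[n]^t$.

\subsection{The library and its certificates}

The \emph{column} of a coordinate $j$ is $b=(j,y^1,\dots,y^N)$, where $y^r\in\zo^{2s-1}$ lists the bits of window $r$ at $j$. We write $y^r(b)$, $x(b)=x_j$ and $h(b)=h_j$. Let $\beta$ be uniform over the $n$ columns. Since $\zeta_{r,i}(S,z)$ depends on $S$ only through the values $y^r$, we treat it as a function of $d_i$ pairs $(y,z)$.

The \emph{library} consists of independent columns $b_{r,u}\sim\beta$, for $r\in[N]$ and $u\in[M]$. Let $Y$ consist of the graphs $\calG_r$, the bits of each window $r$ on $T^r$, and the pieces $y_{r,u}=y^r(b_{r,u})$. It determines all the functions $\zeta_{r,i}$, and $H(Y)=O(sNM)$.

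A \emph{step} specifies a window $r$, a pair $(i,a)$ with $a\le d_i$, a bit $\chi$, and $2d_i-1$ pairs $(u,z)\in[M]\times\zo$. With $P$ being the pool of the corresponding pairs $(y_{r,u},z)$, it defines
\[\kappa(b,z)=\partial_a(\zeta_{r,i}+\chi\zeta_{r,i}^2)\big((y^r(b),z);P\big)\in[-4,4].\]
A \emph{certificate} $c$ consists of a value of $x$ and a sequence of $N$ steps. We denote their windows by $r_k$ and their functions by $\kappa_k$. The certificate is \emph{balanced} if no window is used more than $\Lambda$ times. The set $\calC$ of balanced certificates has $\ln|\calC|=O(Nt\Lambda)$. Define
\[
X_\lambda(b,z)=\frac qN\sum_k(\kappa_k+\lambda\kappa_k^2)(b,z),
\]
\[
A(c,b)=\min_{z\in\zo}\big(|x(b)-z|+X_{5\eta}(b,z)\big),\qquad B(c,b)=\min_{z\in\zo}\big(|x(b)-z|+X_{7\eta}(b,z)\big).
\]
Both $A$ and $B$ are bounded in absolute value by a power of two $R=O(q)$.

\begin{lemma}\label{lem:layered}
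For each value of $Y$, the pair $(A,B)$ is $(K_1,K_2)$-layered for some $K_1=qt\poly(\Lambda/\eps)$ and $K_2=qs\poly(\Lambda/\eps)$ with $K_2\ge2sN$.
\end{lemma}
\begin{proof}
The public coins choose $w=\lceil40q\Lambda/(\eta\rho)\rceil$ independent uniform windows. The holder of $c$ sends the steps that use them, in $O(wt\Lambda^2)$ bits. The holder of $b$ sends their values $y^r(b)$, in $2sw$ bits.

For each $z$, estimate $X_{6\eta}(b,z)$ by the average of $q\sum_{k:r_k=r}(\kappa_k+6\eta\kappa_k^2)(b,z)$ over the chosen windows $r$. This estimate is unbiased. Put $v=\frac qN\sum_k\kappa_k(b,z)^2$. By balance and Cauchy--Schwarz, the variance is at most $4q\Lambda v/w$. Since $(\eta v+\rho/2)^2\ge2\eta v\rho$, Chebyshev's inequality shows that the error exceeds $\eta v+\rho/2$ with probability at most $1/20$. Otherwise the estimate lies in $[X_{5\eta}-\rho/2,X_{7\eta}+\rho/2]$. Output the smaller of the two estimates. The omitted term $|x(b)-z|$ is at most $1\le\rho/2$.
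\end{proof}

The first component of $b\sim\beta$ is uniform whatever $\beta$ is. So $I(b;\beta)\le2sN$, also when conditioned on a value of $Y$. Apply Lemma~\ref{lem:transfer} under each such conditioning, and let $Z$ consist of $Y$ and the resulting variable. Then $H(Z)\le q^2st\poly(\Lambda/\eps)$. Note that $y^r(b'_{r,u})=y_{r,u}$ for all $r$ and $u$.

\subsection{Moving a string (Proof of Lemma~\ref{lem:sketch})}

We generate a random certificate with the given $x$, one step at a time.

\paragraph{The learner.}
For each column $b$, let
\[\ell_k(b,z)=|x(b)-z|/q+(\kappa_k+\eta\kappa_k^2)(b,z),\qquad w_k(b,z)=\prod_{l<k}(1-\eta\ell_l(b,z)).\]
Put $p_k(b)=w_k(b,1)/(w_k(b,0)+w_k(b,1))$ and $\bar p=\frac1N\sum_kp_k$. Note that $p_k$ depends only on the steps before $k$. The logarithm of $w_{N+1}(b,0)+w_{N+1}(b,1)$ is at most $\ln2-\eta\sum_k\E_{z\sim\Ber(p_k(b))}\ell_k(b,z)$. For each $z$, it is at least $-\sum_k(\eta\ell_k+\eta^2\ell_k^2)(b,z)$. Using $\ell_k^2\le2/q^2+4\kappa_k^2$, we obtain for every $b$
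\begin{equation}\label{eq:regret}
|x(b)-\bar p(b)|+\frac qN\sum_k\E_{z\sim\Ber(p_k(b))}(\kappa_k+\eta\kappa_k^2)(b,z)\le A(c,b)+O(\eps).
\end{equation}
We identify $\bar p$ with the vector in $[0,1]^n$ of its values on the columns of $\beta'$.

\paragraph{The steps.}
For $\tau\in[0,1]$ let $\gamma_{r,\tau}$ be the following law of a pair $(y_{r,u},z)$. Choose $u\in[M]$ and $\theta\in(0,1]$ uniformly. If $\theta>\tau$, take the \emph{old} bit $z=h(b_{r,u})$. Otherwise take a \emph{new} bit $z\sim\Ber(p_{\lceil\theta N\rceil}(b'_{r,u}))$. Also let
\[\lambda(\tau)=3\eta+128\eta\ln(1+q(1-\tau))=O(\eps^2).\]
To generate step $k$, choose uniformly a time $\tau\in(\frac{k-1}N,\frac kN]$, a window $r$, and one of the $q$ pairs $(i,a)$. Draw $\chi\sim\Ber(\lambda(\tau))$, and draw the pool independently from $\gamma_{r,\tau}$, recording the indices $u$. This uses only $p_1,\dots,p_k$.

The resulting certificate $c$ is unbalanced with probability at most $N/\Lambda!\le\eps/q$. All quantities below are $O(q)$, so we may apply bounds for balanced certificates at an additive cost of $O(\eps)$.

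Define
\[
\Pop_\lambda=\E\,\frac qN\sum_k\E_{b\sim\beta}(\kappa_k+\lambda\kappa_k^2)(b,h(b)).
\]
Define $\Lib_\lambda$ in the same way, with $b$ uniform over $b_{r_k,1},\dots,b_{r_k,M}$. Define $\Pop'_\lambda$ and $\Lib'_\lambda$ using the primed columns, with $z\sim\Ber(p_k(b))$ in place of $h(b)$.

\paragraph{The library is representative.}
We claim that
\begin{equation}\label{eq:lib}
\Lib'_0\le\Pop'_\eta+O(\eps),\qquad\Pop_{7\eta}\le\Lib_{8\eta}+O(\eps).
\end{equation}
A certificate refers to at most $2tN$ library positions, so Lemma~\ref{lem:select} applies with $d=1$ and $K=O(Nt\Lambda)$. For the first inequality, condition on $\nu'$ and its windows. For the second, condition on $\nu$, its windows and $h$. In each case the relevant library consists of independent draws. Use, respectively,
\[
F_r(b)=\frac1{8\Lambda}\sum_{k:r_k=r}\E_{z\sim\Ber(p_k(b))}\kappa_k(b,z),\qquad F_r(b)=\frac1{8\Lambda}\sum_{k:r_k=r}(\kappa_k+7\eta\kappa_k^2)(b,h(b)).
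\]
In both cases $|F_r|\le1$, and by Cauchy--Schwarz $8\Lambda F_r^2$ is at most the corresponding sum of the terms $\kappa_k^2$. After multiplying by $8q\Lambda$, the error is $O(qt\Lambda^2/(\eta M))=O(\eps)$. This proves~\eqref{eq:lib}.

Clearly $\E B(c,b)\le\E d_H(x,h)+\Pop_{7\eta}$. Combining this with~\eqref{eq:regret}, \eqref{eq:lib} and Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:compare}
\E d_H(x,\bar p)+\Lib'_0\le\E d_H(x,h)+\Lib_{8\eta}+O(\eps).
\end{equation}

\paragraph{Integrating over time.}
Let
\[
\Theta(\tau)=\E\frac1N\sum_{r,i}\E_{\gamma_{r,\tau}^{d_i}}[\zeta_{r,i}+\lambda(\tau)\zeta_{r,i}^2],\qquad V(\tau)=\E\frac1N\sum_{r,i}\E_{\gamma_{r,\tau}^{d_i}}[\zeta_{r,i}^2].
\]
During step $k$, the derivative of $\gamma_{r,\tau}$ is the law of a pair with a new bit from $p_k$, minus the law of a pair with an old bit. By the product rule and the way in which the steps were drawn,
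\begin{equation}\label{eq:flow}
\Theta(1)-\Theta(0)=\Lib'_0-\Lib_0+\int_0^1\dot\lambda(\tau)V(\tau)\,d\tau.
\end{equation}
Let $Q(\tau)$ be the mean of $\kappa^2$ at a random library pair with an old bit, for a step drawn at time $\tau$. Such pairs have weight $1-\tau$ in $\gamma_{r,\tau}$, and $(\zeta+\chi\zeta^2)^2\le4\zeta^2$. So Lemma~\ref{lem:pool} gives $(1-\tau)qQ(\tau)\le16V(\tau)$. Also $Q(\tau)\le16$. Adding these two bounds,
\[
\Lib_{8\eta}-\Lib_0=8\eta\int_0^1qQ\,d\tau\le\int_0^1\frac{128\eta\,(V+1)}{1-\tau+1/q}\,d\tau=-\int_0^1\dot\lambda\,(V+1)\,d\tau.
\]
When we substitute this and~\eqref{eq:flow} into~\eqref{eq:compare}, the terms with $V$ cancel, leaving
\begin{equation}\label{eq:moved}
\E d_H(x,\bar p)+\Theta(1)\le\E d_H(x,h)+\Theta(0)+O(\eps).
\end{equation}

\paragraph{The endpoints.}
The number $\Theta(0)$ differs from $\E\Psi_{\lambda(0)}(h)$ only through repeated library positions, and so by $O(\sum_id_i^2/M)=O(\eps)$. By~\eqref{eq:start}, $\Theta(0)\le\E\phi_\nu(h)+O(\eps)$.

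At time $1$ all bits are drawn according to $\bar p$. For each $i$, apply Lemma~\ref{lem:select} to the primed library, with $d=d_i$ and $F_r=\frac12\E_z[\zeta_{r,i}+\eta\zeta_{r,i}^2]$, where the bit of each argument $b$ is drawn from $\Ber(\bar p(b))$. Since $F_r^2\le\E_z\zeta_{r,i}^2$ and $\lambda(1)=3\eta$, summing over $i$ gives
\[\E\Psi'_\eta(\bar p)\le\Theta(1)+O(qt\Lambda/(\eta M))=\Theta(1)+O(\eps).\]

Finally, round $\bar p$ independently to a string $h'$. In expectation this preserves the distance from $x$, and changes $\Psi'_\eta$ by $O(\sum_id_i^2/n)=O(\eps)$. By~\eqref{eq:end},
\[\E\psi_{\nu'}(x)\le\E[d_H(x,h')+\phi_{\nu'}(h')]\le\E d_H(x,\bar p)+\Theta(1)+O(\eps).\]
Together with~\eqref{eq:moved}, this proves Lemma~\ref{lem:sketch}.\qed

\section{The estimation algorithm}\label{sec:estimation}

\begin{theorem}\label{thm:upper}
Let $\calP$ be index-invariant, with a non-adaptive $\eps_0$-tester that uses $s$ samples, $t$ coordinates and $q\ge\max\{s,t\}$ queries. For every $n$ and $\eps>0$, there is a non-adaptive algorithm that uses
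\[q^2st\cdot\poly(\log q,1/\eps)\ \text{samples}\qquad\text{and}\qquad q^3st(s+t)\cdot\poly(\log q,1/\eps)\ \text{queries},\]
and with probability $2/3$ outputs a number in $[\dem(\mu,\calP)-\eps_0-\eps,\ \dem(\mu,\calP)+\eps]$.
\end{theorem}

Theorem~\ref{thm:upper-intro} follows by using the parameters $(s,q,q)$ for a non-adaptive tester, and $(s,q,sq)$ for an adaptive one. We first bound the number of samples, and then the number of queries.

\subsection{Sampling strings}

\begin{lemma}\label{lem:sample}
Fix an $(s,t,q)$-test, and let $\hat\mu$ be the empirical distribution of $m$ samples from $\mu$. If $m\ge q^2st\poly(\log q,1/\eps)$, for a suitable polynomial, then $\E|\val(\hat\mu)-\val(\mu)|=O(\eps)$.
\end{lemma}
\begin{proof}
Changing one sample changes $\val(\hat\mu)$ by at most $1/m$, so its variance is at most $1/m$. Drawing $m$ pairs from an optimal coupling for $\mu$ shows that $\E\val(\hat\mu)\le\val(\mu)+s^2/m$. It remains to prove that $\val(\mu)\le\E\val(\hat\mu)+O(\eps)$.

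Let $\mu_\tau=(1-\tau)\hat\mu+\tau\mu$, and fix $\tau\le1-\eps$. For every value of $\hat\mu$ choose a distribution $\nu$, and a coupling $\pi$ of $\mu_\tau$ with $\nu$, that attain $\val(\mu_\tau)$. Every $(x,h)$ in the support of $\pi$ satisfies $d_H(x,h)+\phi_\nu(h)=\psi_\nu(x)$, since otherwise moving a little mass would lower the objective.

To pass from $\mu_\tau$ to $\mu_{\tau+\delta}$, remove mass $\delta\hat\mu(x)\pi(h\mid x)$ from every pair $(x,h)$. Then, for every $x$, add mass $\delta\mu(x)$ at a pair that attains $\psi_\nu(x)$. This shows that the upper right derivative of $\val(\mu_\tau)$ is at most $\E_\mu\psi_\nu-\E_{\hat\mu}\psi_\nu$. As $\val(\mu_\tau)$ is $1$-Lipschitz in $\tau$, it suffices to show that the mean of this difference is at most $O(\eps)$.

Draw $2m$ samples $x_{i,0},x_{i,1}$ and a uniform $\sigma\in\zo^m$. Form $\hat\mu$ from the strings $x_{i,\sigma_i}$, and form $\tilde\mu$ from the others. The mean in question equals that of $\E_{\tilde\mu}\psi_\nu-\E_{\hat\mu}\psi_\nu$. Condition on the $2m$ strings. Let $x=x_{i,\sigma_i}$ for a uniform $i$, and let $h\sim\pi(\cdot\mid x)$. Since $\hat\mu\le\mu_\tau/\eps$, Lemma~\ref{lem:sketch} applies. It gives $Z$ with $H(Z)\le\eps^2m$ and
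\[\E\psi_{\nu'}(x)\le\E\,\E_{\hat\mu}\psi_\nu+O(\eps).\]
We have $\sum_iI(\sigma_i;Z)\le H(Z)$. So on average, the law of $x$ given $Z$ is within variation distance $\eps$ of the fixed distribution $(\hat\mu+\tilde\mu)/2$. Given $Z$, the variables $x$ and $\nu'$ are independent. Also, any two values of $\psi_{\nu'}$ differ by at most $1$, and $\nu'$ has the same law as $\nu$. Hence
\[\E\psi_{\nu'}(x)\ge\tfrac12\E\big[\E_{\hat\mu}\psi_\nu+\E_{\tilde\mu}\psi_\nu\big]-\eps.\]
Comparing the last two displays finishes the proof.
\end{proof}

\subsection{Sampling entries}

In this subsection $T$ is drawn with repetitions. For a matrix $W$ over $[0,1]$, define $\rej(W)$ by running the test on $s$ uniform rows and $t$ uniform columns, rounding each of the $st$ entries independently. Let $\|\cdot\|$ be the normalized $\ell_1$ norm, and put $\val^*(G)=\min_W(\|G-W\|+\rej(W))$.

\begin{observation}\label{obs:matrix}
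Let $G$ be a binary matrix with at least $s^2/\eps$ rows and $t^2/\eps$ columns, and let $\mu_G$ be uniform over its rows. Then $|\val^*(G)-\val(\mu_G)|\le\eps$, and some binary matrix attains $\val^*(G)$ up to $2\eps$.
\end{observation}
\begin{proof}
Given $W$, let $\nu$ be the law of an independently rounded random row of $W$. The test behaves identically on $W$ and on $\nu$ unless a column is repeated. Conversely, given a coupling $\pi$, replace each row $x$ of $G$ by an independent draw from $\pi(\cdot\mid x)$. On average, the test behaves identically unless a row is repeated.
\end{proof}

\begin{lemma}\label{lem:entries}
Let $m\ge\max\{s,t\}^2/\eps$. The value $\val^*(G)$ of a binary $m\times m$ matrix can be estimated, with expected error $O(\eps)$, from $O(qm(s+t)/\eps^4)$ non-adaptive queries.
\end{lemma}
\begin{proof}
A \emph{cross} consists of $s$ uniform rows and $t$ uniform columns, read in full. Let $R=\lceil q/\eps^2\rceil$ and $R'=\lceil2Rm(s+t)/\eps^2\rceil$. Read $k$ crosses and $l$ uniform entries, where $0\le k<R$ and $0\le l<R'$ are uniform. Let $\mathcal O$ consist of the positions and the answers. By the minimax theorem, with outputs rounded to multiples of $\eps$, we may assume that $G$ is drawn from a known distribution. We output $\val^*(g)$, where $g=\E[G\mid\mathcal O]$.

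Consider the entries that are read in a fresh run of the test. Given $\mathcal O$ and their positions, we bound the expected divergence of their law from the product of its marginals. For any one of these entries, all the others lie in an independent cross. By the chain rule, the divergence is therefore at most $q$ times the drop in the conditional entropy of a uniform entry that is caused by one more cross. These drops telescope over $k$. So the expected divergence is at most $q/R\le\eps^2$, and the expected variation distance is at most $\eps$.

Let $W$ attain $\val^*(g)$. As in the \textsf{Change-types} procedure of~\cite{CFGLMS}, pass each entry of $G$ through the channel that turns $\Ber(g_{ij})$ into $\Ber(W_{ij})$ while changing it with probability $|g_{ij}-W_{ij}|$. Consider the matrix of the probabilities of outputting $1$. Given $\mathcal O$, its expected distance from $G$ is $\|g-W\|$. By the previous paragraph, its expected rejection probability is at most $\E\rej(W)+\eps$. Thus
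\begin{equation}\label{eq:oneside}
\E\val^*(G)\le\E\val^*(g)+\eps.
\end{equation}

For the other direction, let $\bar G$ be a binary matrix that attains $\val^*(G)$ up to $2\eps$. Let $\mathcal A$ consist of $\val^*(G)$, rounded to a multiple of $\eps$, and of $k'$ fresh crosses of $\bar G$, where $0\le k'<R$ is uniform. Put $g'=\E[G\mid\mathcal O,\mathcal A]$ and $W'=\E[\bar G\mid\mathcal O,\mathcal A]$. Given its positions, $\mathcal A$ has entropy at most $\eps^2R'$. By the chain rule over $l$, its mutual information with a fresh uniform entry of $G$, given $\mathcal O$, is at most $\eps^2$. So $\E\|g-g'\|\le\eps$.

The cross argument, applied to $\bar G$ and $k'$, shows that $\rej(W')$ and $\E[\rej(\bar G)\mid\mathcal O,\mathcal A]$ have expected absolute difference at most $\eps$. Up to errors of expected absolute value $O(\eps)$, we therefore have
\[\val^*(g)\le\|g'-W'\|+\rej(W')\le\E\big[\|G-\bar G\|+\rej(\bar G)\,\big|\,\mathcal O,\mathcal A\big]\le\val^*(G).\]
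The last step holds because $\mathcal A$ determines $\val^*(G)$ up to $\eps$. So the positive part of $\val^*(g)-\val^*(G)$ has mean $O(\eps)$, and by~\eqref{eq:oneside} so does its absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Repeat the tester $O(\log(1/\eps))$ times and apply Observation~\ref{obs:val}. Choose $m$ large enough for Lemma~\ref{lem:sample}, both for the resulting test and for its transpose. Draw $m$ samples, and view them as the rows of an $m\times n$ matrix $G$. If $n\le t^2/\eps$, read all of $G$ and output $\val(\mu_G)$.

Otherwise, let $G'$ consist of $m$ independent uniform columns of $G$. By Lemma~\ref{lem:sample} and Observation~\ref{obs:matrix}, $\E|\val^*(G)-\val(\mu)|=O(\eps)$. The same two statements, for the transposed test and the uniform distribution over the columns of $G$, give $\E|\val^*(G')-\val^*(G)|=O(\eps)$. Apply Lemma~\ref{lem:entries} to $G'$. Markov's inequality and a rescaling of $\eps$ complete the proof.
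\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $\eps^*>0$ such that for all powers of two $s\le t\le q\le st$, with $t$ large enough, some index-invariant property satisfies the following.
\begin{enumerate}
\item For every $\eps$, up to factors of $\poly(1/\eps)$, it has an $\eps$-tester with $\tO(s)$ samples and $\tO(t)$ coordinates. This tester can be run with $\tO(q)$ non-adaptive queries, or with $\tO(t)$ adaptive ones.
\item For infinitely many $n$, estimating the distance from it within $\eps^*$ requires $\tOm(q^2st)$ samples and $\tOm(q^3st^2)$ queries.
\end{enumerate}
\end{theorem}

This matches Theorem~\ref{thm:upper} over the entire range $s\le t\le q\le st$. The cases $q=t$ and $q=st$ give the non-adaptive and the adaptive parts of Theorem~\ref{thm:lower-intro}, where $t$ is the number of queries.

Put $K=qs$, $L=qt$ and $\gamma=2^{-10}$. We will choose a small absolute constant $\alpha$, and set $p=\lceil100/\alpha\rceil$. Asymptotic notation refers to $t\to\infty$.

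\subsection{Codes and checks}

Let $\F$ be the field of size $K$. Let $\mathcal Q$ and $\mathcal U$ be the spaces of polynomial maps of total degree less than $K/2$, from $\F^2$ and from $\F$ respectively, to $\F^{L/K}$. A \emph{line} is one of the $K^2$ affine maps $\lambda:\F\to\F$. For $Q\in\mathcal Q$, the restriction $Q_\lambda(u)=Q(u,\lambda(u))$ lies in $\mathcal U$.

We use two binary encodings. The word $E_1(U)$ encodes the list of values of $U\in\mathcal U$. The word $E_2(P)$ encodes the list of values of a polynomial $P$ of degree at most $L$ over the field of size $4L$. In both, each value is encoded separately by a Justesen code, padded to a power of two. After repetition, the two encodings have a common length $\tO(L)$, and relative distance at least an absolute constant $\delta>0$. We keep the same names for words that are repeated further.

We say that $P$ \emph{hides} a bit if this bit is its coefficient of degree $L$. Any $L$ values of a random polynomial that hides a given bit are uniform and independent. For an $\F_2$-linear functional $\chi$ on $\mathcal U$, the pair $(E_1(U),E_2(P))$ is \emph{$\chi$-valid} if $P$ hides $\chi(U)$. By fast polynomial interpolation, validity is decided by a circuit of size $\tO(L)$.

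We use two known results. The first is Dinur's short proof of proximity~\cite{Din} (building on~\cite{BS}, see also~\cite{GM}), with its constraints written as clauses. For every circuit of size $S$, it gives a 3-CNF formula with $S\poly(\log S)$ clauses over the input variables and auxiliary ones. Every accepted input extends to a satisfying assignment. An assignment whose input part has relative distance $\rho$ from the accepted inputs violates an $\Omega(\rho)$ fraction of the clauses.

The second is the gadget of~\cite{GJS}. It replaces a 3-clause by ten clauses of width at most two, using one new variable. The best value of this variable satisfies seven of them if the 3-clause holds, and six otherwise.

\begin{lemma}\label{lem:check}
There is a power of two $\ell=\tO(L)$, a multiple of the code length, such that for every $\chi$ there is a randomized non-adaptive check of triples $(a,\pi,d)\in(\zo^\ell)^3$ with the following features.
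\begin{enumerate}
\item It reads two distinct cells, the first of them in $\pi$. Each cell is read with probability $\tO(1)/\ell$. Conditioned on lying in $a$, the second cell is uniform there.
\item If $(a,d)$ is $\chi$-valid, then for some $\pi$ it fails with probability exactly $0.1$.
\item If $(a,d)$ has relative distance $\rho\ge0$ from the $\chi$-valid pairs, then for every $\pi$ it fails with probability at least $0.1+\Omega(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the formula for validity. By duplicating the formula and then adding tautologies, we may assume that it has at least $L$ clauses and that every input variable occurs. The string $\pi$ has a cell for every occurrence of a variable and for every gadget variable, and is padded to length $\ell$. Perform one of the following, each with probability $1/3$.
\begin{itemize}
\item Evaluate a random clause in the gadget of a random 3-clause, on the cells of that 3-clause.
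\item Compare a random occurrence with a random occurrence of the same variable.
\item Compare a random cell of $(a,d)$ with a random occurrence of the variable that it represents.
\end{itemize}
If only one cell is involved, also read a random other cell of $\pi$. The first two items are immediate.

Let $f_1\ge0.3$, $f_2$ and $f_3$ be the three failure probabilities, and give each variable the majority value of its occurrences. At most an $f_2$ fraction of the occurrences disagree with this assignment. So it violates at most a $10(f_1-0.3)+3f_2$ fraction of the clauses. Its input part, after repetition, is $2f_3$-close to $(a,d)$. The third item follows.
\end{proof}

Let $J=10\ell/K$. A \emph{name} is a pair $(\lambda,i)$ of a line and an index $i\in[J]$.

\begin{lemma}\label{lem:indep}
There are functionals $\chi_{\lambda,i}$ and a number $m_0=\tOm(KL)$ such that, for a uniform $Q\in\mathcal Q$, the bits $r_Q(\lambda,i)=\chi_{\lambda,i}(Q_\lambda)$ are uniform and $m_0$-wise independent.
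\end{lemma}
\begin{proof}
The scalar polynomials of degree less than $K/2$ on $\F^2$ have dimension at least $K^2/8$. So there are $K^2/8$ points at which their values can be prescribed freely, and the same holds for every translate of this set. Any $k$ lines cover at least $K\min\{k,K\}/2$ points, and some translate contains an eighth of these. Hence restricting $\mathcal Q$ to $k$ lines is a map of $\F_2$-rank at least $L\min\{k,K\}/16$.

Choose the functionals uniformly and independently. For a set of names that involves exactly $k\ge1$ lines, the sum of its bits vanishes identically on $\mathcal Q$ with probability at most $2^{-L\min\{k,K\}/16}$. Let $m_0=\lfloor KL/(32\log_2(2K^2J))\rfloor$. Since $J=\tO(L)/K$ and $K\ge t$, the number of such sets of size at most $m_0$ is at most
\[(2K^2J)^{\min\{kJ,m_0\}}\le2^{L\min\{k,K\}/32}.\]
A union bound over $k\le K^2$ shows that for some choice none of these sums vanishes.
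\end{proof}

\subsection{The inputs and their labels}

A \emph{record} consists of $p$ \emph{tracks} of length $\ell$, and its cells are indexed by $\mathbb Z_p\times\F_\ell$. A \emph{layout} consists of an offset $o\in\mathbb Z_p$ and affine bijections $\sigma_1,\dots,\sigma_{p-1}$ of $\F_\ell$. With $\sigma_0$ being the identity, it puts cell $(i,u)$ at the \emph{place} $(o+i,\sigma_i(u))$.

A \emph{row label} consists of a name, a layout and an index in $[1/\gamma]$. A \emph{column label} consists of a place and an index in $[1/\gamma]$. Labels with index $1$ are \emph{active}. The number of labels of each kind is between $t$ and $\poly(t)$. Let $n$ be any multiple of the number of column labels, and give each of them to equally many coordinates.

Let $\Gamma$ be a binary matrix indexed by row and column labels, and view its rows as strings in $\zo^n$. A \emph{labeled distribution} is a joint law of a string and a uniform row label, in which the expected distance of the string from its row of $\Gamma$ is at most $\gamma$. A sample is \emph{clean} if this distance is at most $2\gamma$. A coordinate is \emph{clean} if the two disagree at it with probability at most $2\gamma$. Let $k=\lceil C\log t\rceil$, where $C$ is large in terms of $p$.

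\begin{lemma}\label{lem:decode}
There is a matrix $\Gamma$, whose rows have density at most $0.55$, for which the following holds under every labeled distribution. Draw $k$ reference samples and $k$ reference coordinates, and at most $t^2$ further samples and coordinates. From the entries that involve a reference, one can decode labels so that with probability $1-o(1)$ all the further clean samples and coordinates get their true labels.
\end{lemma}
\begin{proof}
Choose $\Gamma$ uniformly. With high probability the density bound holds, and any two rows, and any two columns, have relative distance at least $0.4$. Next consider two injective labelings of a $k\times k$ array that differ on more than $k/20$ rows or on more than $k/20$ columns. They compare at least $k^2/20$ pairs of distinct entries of $\Gamma$. Each entry is in at most two pairs, so $k^2/60$ of the pairs are disjoint. Hence the two submatrices differ in more than $4\gamma k^2$ entries, except with probability $e^{-\Omega(k^2)}$. There are $t^{O(k)}$ labelings, so we can fix $\Gamma$ for which this always holds.

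Label the references injectively so as to best match their observed $k\times k$ matrix. With probability $1-o(1)$ their true labels are distinct and leave at most $2\gamma k^2$ mismatches. In that case, at most $k/20$ of our labels on each side are wrong.

Give each further sample the label that best matches it on the reference coordinates. By Hoeffding's inequality, except with probability $t^{-3}$, a clean sample is $3\gamma$-close on these coordinates to its own row of $\Gamma$, and $0.3$-far from every other row. The wrong reference labels change these distances by at most $0.05$, so the true label wins. Coordinates are treated symmetrically.
\end{proof}

For a function $r$ from names to bits, a sample of $\mu_r$ is drawn as follows. Choose a uniform row label and take its row of $\Gamma$. If the label is active, choose a fresh random $P$ that hides the value of $r$ at its name. Form the record whose tracks $0$ and $1$ are zero, and whose other tracks, the \emph{data tracks}, equal $E_2(P)$. Write this record on the active coordinates according to the layout.

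\begin{lemma}\label{lem:indist}
An algorithm that takes at most $m_0$ samples, or makes at most $m_0L$ queries, has the same output distribution on $\mu_r$ for a uniform $r$ as on $\mu_{r_Q}$ for a uniform $Q$.
\end{lemma}
\begin{proof}
Reveal all labels for free. The first $L$ queries to a sample can be answered using uniform values for its polynomial, without consulting $r$. So the entire execution consults $r$ at no more than $m_0$ names, and Lemma~\ref{lem:indep} applies.
\end{proof}

\subsection{The verifier}

We define two experiments on a labeled distribution. Each selects a triple of samples and coordinates, and reads two bits.
\begin{itemize}
\item The \emph{row experiment} takes an active sample. It runs the check of Lemma~\ref{lem:check} for the functional of its name, where $a$ is track $0$, $\pi$ is track $1$, and $d$ is a random data track. Each cell is read at a random active coordinate having its place.
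\item The \emph{column experiment} takes a random active coordinate, with place $(o,u)$, and a uniform $y\in\F$. Let $\bar u\in\F$ be the argument whose value is encoded at position $u$ of $E_1$. It takes two independent active samples, conditioned on having offset $o$ and a line with $\lambda(\bar u)=y$. It fails if they differ at the coordinate.
\end{itemize}
In both experiments, each member of the triple has a uniform active label. Let $F$ be the density of the triple with respect to three independent draws. It depends only on the labels. It is bounded by a number $F_{\max}$, which we take to be $\widetilde\Theta(L)$ for the row experiment and $\Theta(K)$ for the column experiment.

Moreover, the mean of $F$ given any two members has second moment $\tO(1)$. In the row experiment, this mean is $\tO(1)$ given the sample and one coordinate, by Lemma~\ref{lem:check}. It is $O(1)$ given the two coordinates, since the random layout and the uniformity in $a$ give every pair of places probability $O(1/\ell^2)$. In the column experiment it is $O(1)$, unless we are given two samples with the same line. That case has probability $K^{-2}$ and value $O(K)$.

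Let $\Delta$ be a large power of $\log t$. For each experiment the verifier draws three independent groups, one for each member of the triple. Their sizes $(n_1,n_2,n_3)$ are $(\Delta q/t,\Delta t,\Delta t)$ for the row experiment and $(\Delta s,\Delta s,\Delta q/s)$ for the column experiment, where samples are listed first. It then proceeds as follows.
\begin{enumerate}
\item Decode all labels using Lemma~\ref{lem:decode}.
\item Retain each triple independently with probability $F/F_{\max}$. Reject if more than $t$ are retained.
\item Run the experiment conditioned on each retained triple. Estimate its failure probability by $F_{\max}/(n_1n_2n_3)$ times the number of failures.
\item Accept if the estimates are at most $0.1+\alpha$ for rows and at most $\alpha$ for columns.
\end{enumerate}
This takes $\tO(s)$ samples and $\tO(t)$ adaptive queries. Reading in advance all entries that might be needed takes $\tO(q)$ queries. The rejection probability, denoted here by $\rej$, is defined for every distribution and every $n$. It is continuous, and invariant under permutations of the coordinates.

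Consider the \emph{ideal} estimates, which use the true labels and count only triples of clean members. Terms of disjoint triples are independent, so the variance of an ideal estimate is at most
\[\frac{\tO(1)}{\min_in_i}+\frac{F_{\max}}{n_1n_2n_3}=o(1).\]
With probability $1-o(1)$, the real estimates are at least the ideal ones. If everything is clean, they are equal with that probability.

\begin{lemma}[Completeness]\label{lem:complete}
Every $\mu_{r_Q}$ is $2/p$-close to some $\nu$ with $\rej(\nu)=o(1)$, whose strings have density at most $0.6$.
\end{lemma}
\begin{proof}
Write $E_1(Q_\lambda)$ on track $0$ and the proof from Lemma~\ref{lem:check} on track $1$. All samples and coordinates are clean. The experiments fail with probabilities $0.1$ and $0$. Under the true labels, the expected number of retained triples is $\tO(1)$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\alpha$ is small enough, then with probability $1-o(1)$ over a uniform $r$, every $\nu$ with $\dem(\nu,\mu_r)\le\alpha$ has $\rej(\nu)>1/2$.
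\end{lemma}
\begin{proof}
In this proof the constants in $O(\alpha)$ do not depend on $p$. Suppose that $\rej(\nu)\le1/2$. Through its coupling with $\mu_r$, we view $\nu$ as a labeled distribution. By Markov's inequality, only an $O(\alpha)$ fraction of the active samples and coordinates are not clean. So the experiments on $\nu$ fail with probabilities at most $0.1+O(\alpha)$ and $O(\alpha)$. Also, the data tracks are on average $O(\alpha)$-close to those of the coupled sample of $\mu_r$.

Fix an offset $o$, and fix one coordinate for every column label. The excess of the row failure probability over $0.1$, the column failure probability, and the distance of the data tracks are non-negative under every such choice. So for some choice all three are $O(\alpha)$. Every active sample with offset $o$ now defines a single record.

Let $D(u,y)$ be the majority value of cell $(0,u)$ among these samples, conditioned on $\lambda(\bar u)=y$. Put $a_\lambda(u)=D(u,\lambda(\bar u))$. By the column experiment, track $0$ is on average $O(\alpha)$-close to $a_\lambda$. By Lemma~\ref{lem:check}, track $0$ and a random data track are on average $O(\alpha)$-close to a valid pair $(E_1(U),E_2(P'))$.

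For small $\alpha$, with probability at least $0.9$, the word $E_1(U)$ is at distance less than $\delta/2$ from $a_\lambda$, and $E_2(P')$ is at distance less than $\delta$ from the original data track. Then $P'$ is the original polynomial, so $r(\lambda,i)=\chi_{\lambda,i}(U)$, where $U$ is the nearest-codeword decoding of $a_\lambda$.

Thus the table $D$, which has $K\ell$ bits, predicts $r$ on at least $0.9$ of the $10K\ell$ names. For a uniform $r$, such a table exists with probability at most $2^{K\ell}\exp(-2\cdot0.4^2\cdot10K\ell)=o(1)$.
\end{proof}

\subsection{The property (Proof of Theorem~\ref{thm:lower})}

\emph{Flag} a sample if it has ones at $k$ fresh uniform coordinates. Let $\omega(\nu)$ be the probability of a flag, and let $\nu^\circ$ be the law of a sample conditioned on not being flagged. For every $n$ define
\[\calP=\{\nu:\ \omega(\nu)\ge1/2\ \text{ or }\ \omega(\nu)\ge\rej(\nu^\circ)/2\}.\]
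This set is compact and index-invariant. Mixing the all-ones string into $\nu$ with weight $\eps$ leaves $\nu^\circ$ unchanged, and raises $\omega$ by $\eps(1-\omega)$. Hence
\begin{equation}\label{eq:slack}
\omega(\nu)\ge\rej(\nu^\circ)/2-\eps/2\quad\Longrightarrow\quad\dem(\nu,\calP)\le\eps.
\end{equation}

The $\eps$-tester estimates $\omega(\nu)$ within $\eps/10$, and accepts if the estimate is at least $0.6$. Otherwise it estimates $\rej(\nu^\circ)$ within $\eps/10$, using $O(1/\eps^2)$ runs of the verifier. Each sample of $\nu^\circ$ is obtained as the first unflagged one among $O(\log(t/\eps))$ candidates, and the non-adaptive version queries all the candidates. The tester accepts if the first estimate is at least half the second, minus $\eps/4$. It is correct by~\eqref{eq:slack}, which proves the first item.

The distribution $\nu$ of Lemma~\ref{lem:complete} has $\omega(\nu)\le0.6^k\le t^{-3}$, so $\rej(\nu^\circ)=o(1)$. By~\eqref{eq:slack}, every $\mu_{r_Q}$ is at distance at most $\alpha/50+o(1)$ from $\calP$.

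Now let $r$ satisfy the conclusion of Lemma~\ref{lem:sound}, and let $\dem(\nu,\mu_r)\le\alpha/10$. The strings of $\mu_r$ have density at most $0.6$, so $\nu$ gives mass at most $\alpha/2$ to strings of density above $0.8$. Hence $\omega(\nu)\le\alpha/2+o(1)$ and $\dem(\nu^\circ,\mu_r)\le\alpha$. It follows that $\rej(\nu^\circ)>1/2$, and so $\nu\notin\calP$. Therefore $\dem(\mu_r,\calP)>\alpha/10$.

An estimator with error $\eps^*=\alpha/40$ thus distinguishes the two cases of Lemma~\ref{lem:indist}. It must take more than $m_0=\tOm(q^2st)$ samples, and make more than $m_0L=\tOm(q^3st^2)$ queries.\qed

\end{document}
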